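\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\spane}{span}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\St}{\mathcal S}
\newcommand{\Un}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\tphi}{\widetilde\varphi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
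\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Functional operators with irreversible shifts]{Functional operators with irreversible shifts: hyperbolicity, spectrum and index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A10, 47B33, 37A55, 58J20}
\keywords{functional operator, transfer operator, Cuntz--Pimsner algebra, hyperbolicity, topological pressure, Fredholm index}

\begin{document}
\begin{abstract}
Let $T$ be an isometry that implements a transfer operator on $C(X)$ for a topologically free map $\varphi$. We characterise invertibility of all matrices whose entries are finite sums of operators $aT^kT^{*l}b$, $a,b\in C(X)$, and more generally of polynomial elements of Cuntz--Pimsner algebras. Every such operator has an explicit two-term linearization, and it is invertible if and only if this linearization is hyperbolic in a triangular sense. For transfer operators of finite type this means the existence of invariant subbundles together with two strict inequalities between Lyapunov exponents and entropy.

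We deduce that every polynomial in the generators of a Cuntz--Krieger algebra and their adjoints has semialgebraic spectrum. We also obtain a necessary and sufficient Fredholm criterion for functional differential operators associated with a topologically free self-covering of a closed manifold, and an index formula that applies in particular to all expanding maps.
\end{abstract}
\maketitle

\section{Introduction}

Let $\varphi$ be a homeomorphism whose periodic points have empty interior. By a theorem going back to Mather \cite{Mather}, the system of functional equations $f(x)-w(x)f(\varphi(x))=g(x)$ is uniquely solvable exactly when the matrix cocycle $w$ is uniformly hyperbolic. When $\varphi$ is not invertible, even the usual count of equations and unknowns breaks down.

\begin{ex}\label{ex:intro}
Let $a=(a_1,a_2)$ and $w=(w_1,w_2)$ be continuous row vectors on $\R/\Z$. Consider one equation with two unknown functions:
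$$
a_1(x)f_1(x)+a_2(x)f_2(x)+w_1(x)f_1(2x)+w_2(x)f_2(2x)=g(x).
$$
It has a unique solution $f_1,f_2\in L^2$ for every $g\in L^2$ if and only if $w(x)$ and $w(x+\frac12)$ are linearly independent for all $x$, and the function $\kappa$ determined by $a(2x)=\kappa(x)w(x)+\kappa(x+\frac12)w(x+\frac12)$ satisfies
$$
\max_{\mu}\Big(h(\mu)+\int\ln\big(2|\kappa|^2\big)\,d\mu\Big)<0 .
$$
Here $\mu$ runs over the invariant probability measures of the doubling map and $h(\mu)$ is the Kolmogorov--Sinai entropy. If $2x$ is replaced by $3x$, the equation is not uniquely solvable for any choice of coefficients. See Corollary \ref{cor:connected} and Example \ref{ex:doubling}.
\end{ex}

Our purpose is to decide invertibility for all systems of this kind, of any size and order and involving both the shift and its adjoint, and then to pass to functional differential equations. For reversible shifts such a theory was built in \cite{AL}, \cite{ABeL}. It rests on the following result.

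\begin{thm}[\cite{Mather}, \cite{AL}, \cite{LS}]\label{thm:reversible}
Let $T\in\B(H)$ be a unitary that normalises $C(X)\subseteq\B(H)$ and induces a topologically free homeomorphism $\varphi$. Let $w\in M_m(C(X))$ be invertible. Then $1-wT$ is invertible if and only if $X\times\C^m$ is the direct sum of two continuous $w$-invariant subbundles, such that the products $w(x)w(\varphi(x))\cdots w(\varphi^{n-1}(x))$ decay uniformly exponentially on the first and their inverses do so on the second.
\end{thm}

A framework for irreversible shifts was proposed by Bardadyn and Kwa\'sniewski \cite{BK}. It consists of a unital $C^*$-subalgebra $A=C(X)\subseteq\B(H)$ and an isometry $T\in\B(H)$ such that
\begin{itemize}
\item[(A1)] $L(a):=T^*aT$ belongs to $A$ for all $a\in A$;
\item[(A2)] $Ta=(a\circ\varphi)T$ for all $a\in A$, where $\varphi:X\to X$ is continuous;
\item[(A3)] the linear span of $ATH$ is dense in $H$.
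\end{itemize}
They identified the algebra $C^*(A,T)$ and studied the spectrum of a single operator $aT$ with a scalar weight. They presented this as a first step towards a theory of functional differential equations with irreversible shifts. Matrix weights over Markov shifts had been considered earlier by Latushkin and Stepin \cite{LS}. We are not aware of an invertibility criterion for general \emph{functional operators}, that is, for rectangular matrices with entries
\begin{equation}\label{eq:entries}
\sum_{j} a_jT^{k_j}T^{*l_j}b_j,\qquad a_j,b_j\in A,\quad k_j,l_j\geq0 .
\end{equation}
There are three obstacles.

\textbf{1) Reduction to two terms.} If $T$ is unitary, one removes $T^*$ by multiplying by a power of $T$. For a proper isometry this loses information. We use instead that, by (A3), the single space $H$ carries a whole sequence of Hilbert $A$-modules, generated by $1,T,T^2,\dots$. Changing the module changes the degree of an operator but not the operator itself. So every functional operator becomes a two-term operator between two modules, in general of different ranks (Proposition \ref{prop:linearization}). Linearization followed by a spectral splitting is the scheme of the Atiyah--Bott proof of periodicity \cite{AB}.

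\textbf{2) Riesz projectors.} In Theorem \ref{thm:reversible} the splitting is given by a Riesz projector, which lies in $M_m(A)$. For irreversible shifts the Riesz projector need not even commute with $A$ (Example \ref{ex:tree}). We prove that the orthogonal projection onto its stable part nevertheless belongs to the coefficient algebra. This projection is recovered from a Riccati iteration borrowed from linear-quadratic control, cf.\ \cite{LR}, each step of which applies the transfer operator once. The outcome is a triangular form in place of a diagonal one. Dichotomies for singular difference equations on $\Z$ appear in \cite{BG}.

\textbf{3) The index.} For a diffeomorphism the index of a functional differential operator can be computed on the mapping torus \cite{SS2}, and residue formulas for groupoid actions are given in \cite{Perrot}. The mapping torus of a proper covering is not a manifold. We use the triangular form of the symbol to deform the operator to one without a shift, acting between the ranges of pseudodifferential projections.

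\textbf{Main results.} The central result is Theorem \ref{thm:main}: if $\varphi$ is topologically free, then a functional operator is invertible if and only if its linearization is hyperbolic. The theorem holds for arbitrary transfer operators, and also for noncommutative coefficients in the setting of Cuntz--Pimsner algebras. For transfer operators of finite type, Theorem \ref{thm:dynamical} states the criterion in terms of subbundles, Lyapunov exponents and entropy. It is the irreversible counterpart of Theorem \ref{thm:reversible}. Theorem \ref{thm:CK} shows that in Cuntz--Krieger algebras all polynomial elements have semialgebraic spectrum and that their invertibility is decidable. Finally, Theorem \ref{thm:Fredholm} characterises the Fredholm property of functional differential operators for every topologically free self-covering $\varphi$ of a closed manifold. Theorem \ref{thm:index} computes their index when $1$ is not an eigenvalue of $\varphi^*$ on odd cohomology, which is the case for every expanding map. We do not prove an index formula without this assumption.

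Section \ref{sec:prelim} collects the background. Section \ref{sec:functional} constructs the linearization and Section \ref{sec:Riesz} proves the criterion. Its dynamical form is derived in Section \ref{sec:radius}. Sections \ref{sec:spectrum} and \ref{sec:differential} contain the applications to spectra and to differential operators.

\section{Preliminaries}\label{sec:prelim}

\subsection{Transfer operators and $t$-entropy}
Assume (A1)--(A3). We put $\alpha(a)=a\circ\varphi$, and we apply $\alpha$ and $L$ to matrices entrywise. The map $\varphi$ is \emph{topologically free} if its set of periodic points has empty interior. References to \cite{BK} follow the numbering of the arXiv version.

\begin{thm}[{\cite[Theorems 5.5 and 5.8]{BK}}, based on \cite{EV}, \cite{CKO}]\label{thm:gauge}
If $\varphi$ is topologically free, then for each $z\in\T$ there is an automorphism $\gamma_z$ of $C^*(A,T)$ that fixes $A$ pointwise and sends $T$ to $zT$.
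\end{thm}

The operator $L$ is of \emph{finite type} if $\varphi$ is a local homeomorphism and
$$
L(a)(y)=\sum_{x\in\varphi^{-1}(y)}\varrho(x)a(x)
$$
with $\varrho>0$ continuous. In this case there are $u_1,\dots,u_r\in A$ such that the operators $S_i=u_iT$ satisfy $\sum_iS_iS_i^*=1$, see \cite[Proposition 2.13 and Lemma 3.4]{BK}.

Let $\Inv(X,\varphi)$ be the compact set of invariant probability measures. The \emph{$t$-entropy} of $\mu\in\Inv(X,\varphi)$ is
$$
\tau_L(\mu)=\inf_{n\geq1}\frac1n\inf_{\mathcal G}\sum_{g\in\mathcal G}\mu(g)\ln\frac{\mu(L^ng)}{\mu(g)},
$$
where $\mathcal G$ runs over finite continuous partitions of unity. The definition gives $\tau_{L^n}(\mu)\geq n\tau_L(\mu)$.

\begin{thm}[\cite{ABL}, \cite{BL}]\label{thm:ABL}
The function $\tau_L$ is upper semicontinuous. For $\psi\in C(X,\R)$ the operator $Le^\psi:a\mapsto L(e^\psi a)$ on $C(X)$ satisfies
$$
\ln r(Le^\psi)=\max_{\mu\in\Inv(X,\varphi)}\big(\mu(\psi)+\tau_L(\mu)\big).
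$$
\end{thm}

If $\varphi$ is expanding and open, then by \cite[Corollary 4.9]{BK}
\begin{equation}\label{eq:KS}
\tau_L(\mu)=h(\mu)+\int\ln\varrho\,d\mu .
\end{equation}

\subsection{Concrete Hilbert modules}
We write $[\,\cdot\,]$ for the closed linear span. From here to the end of Section \ref{sec:Riesz}, $A\subseteq\B(H)$ is any $C^*$-algebra containing the identity, and $\X\subseteq\B(H)$ is a closed subspace with
\begin{equation}\label{eq:X}
A\X A\subseteq\X,\qquad \X^*\X\subseteq A,\qquad [\X H]=H .
\end{equation}
Under (A1)--(A3) we take $\X=[AT]$. By \cite{Hirshberg}, every full $C^*$-correspondence with a unital injective left action can be realised as in \eqref{eq:X}, with $C^*(A,\X)$ equal to its Cuntz--Pimsner algebra \cite{Pimsner}.

A \emph{module} is a closed subspace $E\subseteq\B(H,H_E)$, where $H_E$ is a Hilbert space, such that $EA\subseteq E$, $E^*E\subseteq A$ and $[EH]=H_E$. For modules $E,F$ we put
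$$
\LL(E,F)=\{c\in\B(H_E,H_F): cE\subseteq F,\ c^*F\subseteq E\},\qquad \LL(E)=\LL(E,E).
$$
These are Hilbert $A$-modules and adjointable maps in concrete form. Finite direct sums of modules are modules. By \eqref{eq:X}, the space $[E\X]$ is a module \emph{with the same Hilbert space} $H_E$. We denote it by $E\X$. In particular $\X_0=A$ and $\X_{k+1}=\X_k\X$ are modules with Hilbert space $H$.

\begin{lem}\label{lem:modules}
Let $E$ and $F$ be modules.
\begin{enumerate}
\item $\LL(E)$ is a unital $C^*$-subalgebra of $\B(H_E)$, and $\LL(E,F)\subseteq\LL(E\X,F\X)$.
\item If $b\in\LL(E,F\X)$ and $R\in\LL(F)$, then $b^*Rb\in\LL(E)$.
\item If $c\in\LL(E,F)$ has closed range, then the orthogonal projection onto this range lies in $\LL(F)$. If $c$ is invertible, then $c^{-1}\in\LL(F,E)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from the definitions, and (2) follows from (1). If $c$ has closed range, then $0$ is not an accumulation point of $\sigma(cc^*)$, so the range projection is a continuous function of $cc^*\in\LL(F)$. If $c$ is invertible, then $c^{-1}=(c^*c)^{-1}c^*$.
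\end{proof}

\section{Abstract functional operators}\label{sec:functional}

\subsection{Linearization}
\begin{defn}
A \emph{functional operator} $D:H^n\to H^m$ is a matrix whose entries are given as finite sums of terms $xy^*$ with $x\in\X_k$, $y\in\X_l$. Such a term has \emph{degree} $k-l$. For $z\in\T$ we let $D(z)$ be the operator obtained by multiplying each term of degree $j$ by $z^j$.

A \emph{pencil} from a module $E$ to a module $F$ is a pair $(a,b)$ with $a\in\LL(E,F)$ and $b\in\LL(E,F\X)$. Both $a$ and $b$ are operators from $H_E$ to $H_F$.
\end{defn}

We have $\X_l^*\X_k\subseteq\X_{k-l}$ for $k\geq l$. Hence sums, products and adjoints of functional operators are functional operators. For $\X=[AT]$ they include all matrices with entries \eqref{eq:entries}.

Fix $D$, and choose $N$ such that $l\leq N$ in all its terms. Let $c_k$ be the sum of the terms of degree $k-N$, so that
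$$
z^ND(z)=c_0+zc_1+\dots+z^Kc_K
$$
for some $K\geq0$. Let $E_0$ be the direct sum of $n$ copies of $\X_N$, and $F_k$ the direct sum of $m$ copies of $\X_k$. Put
$$
E=E_0\oplus F_1\oplus\dots\oplus F_K,\qquad F=F_0\oplus F_1\oplus\dots\oplus F_K,
$$
and define $a,b:H_E\to H_F$ by
\begin{align*}
a(f,g_1,\dots,g_K)&=(c_0f,\ c_1f-g_1,\ \dots,\ c_Kf-g_K),\\
b(f,g_1,\dots,g_K)&=(g_1,\dots,g_K,0).
\end{align*}
We call $(a,b)$ the \emph{linearization} of $D$.

\begin{prop}\label{prop:linearization}
The pair $(a,b)$ is a pencil from $E$ to $F$. For each $z\in\T$, the operator $a+zb$ equals $D(z)\oplus1$ up to invertible factors on the left and on the right.
\end{prop}
\begin{proof}
If $x\in\X_k$, $y\in\X_l$ and $l\leq N$, then $xy^*\X_N\subseteq\X_{N+k-l}$ and $yx^*\X_{N+k-l}\subseteq\X_N$. Hence $c_k\in\LL(E_0,F_k)$ for all $k$, and $a\in\LL(E,F)$. Since $F\X=F_1\oplus\dots\oplus F_{K+1}$, we have $b\in\LL(E,F\X)$.

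The block of $a+zb$ formed by the last $K$ rows and columns is $-1+zJ$, where $J(g_1,\dots,g_K)=(g_2,\dots,g_K,0)$ is nilpotent. This block is invertible, and its Schur complement is $c_0+z(c_1+zc_2+\dots+z^{K-1}c_K)=z^ND(z)$.
\end{proof}

\subsection{The finite type case}\label{subsec:finite}
Suppose that $\sum_{i=1}^rS_iS_i^*=1$ for some $S_i\in\X$. For a word $\nu=(i_1,\dots,i_k)$ put $S_\nu=S_{i_1}\cdots S_{i_k}$. The row $(S_\nu)_{|\nu|=k}$ is a coisometry, and its initial projection $e_k=(S_\nu^*S_{\nu'})$ has entries in $A$. Every $x\in\X_k$ equals $\sum_\nu S_\nu(S_\nu^*x)$. So this row is a unitary from $e_kH^{r^k}$ onto $H$ that carries $e_kA^{r^k}$ onto $\X_k$.

The modules of a linearization may therefore be taken in the form $E=eA^{n'}$, $F=e'A^{m'}$, where $e$ and $e'$ are direct sums of the projections $e_k$. Writing $\Mat$ for matrices of the appropriate size, we then have
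$$
\LL(E,F)=e'\Mat(A)e,\qquad \LL(E,F\X)=e'\Mat(\X)e .
$$

Now assume (A1)--(A3) with $L$ of finite type. Then $\X=AT$, because $x=\sum_iu_i\alpha(S_i^*x)T$ for $x\in\X$. The modules $E,F$ consist of the continuous sections of vector bundles over $X$, which we denote by the same letters. A pencil has the form $(a,wT)$, with continuous bundle maps
$$
a(x):E_x\to F_x,\qquad w(x):E_{\varphi(x)}\to F_x .
$$
Thus \emph{every functional operator is stably equivalent to a two-term operator $a+wT$ between vector bundles.}

\section{Riesz projectors and hyperbolicity}\label{sec:Riesz}

\begin{defn}\label{def:hyperbolic}
A pencil $(a,b)$ from $E$ to $F$ is \emph{hyperbolic} if there are orthogonal projections $p\in\LL(E)$ and $q\in\LL(F)$ with the following properties. With respect to $H_E=pH_E\oplus(1-p)H_E$ and $H_F=qH_F\oplus(1-q)H_F$ we have
$$
a=\begin{pmatrix}a_s&*\\0&a_u\end{pmatrix},\qquad b=\begin{pmatrix}b_s&*\\0&b_u\end{pmatrix},
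$$
the operators $a_s$ and $b_u$ are invertible, and
$$
r(a_s^{-1}b_s)<1,\qquad r(b_u^{-1}a_u)<1 .
$$
\end{defn}

The essential requirement is that $p\in\LL(E)$ and $q\in\LL(F)$. For vector bundles it says that $p$ and $q$ are the projections onto continuous subbundles.

For $t>0$ we define the \emph{Riccati iteration} of the pencil by
\begin{equation}\label{eq:Riccati}
Q_{0,t}=1,\qquad Q_{k+1,t}=1+b^*\big(t^{-1}+aQ_{k,t}^{-1}a^*\big)^{-1}b .
\end{equation}
By Lemma \ref{lem:modules} and induction, $1\leq Q_{k,t}\in\LL(E)$.

\begin{lem}\label{lem:cost}
For $f\in H_E$ we have
$$
\langle Q_{n,t}f,f\rangle=\min\Big\{\sum_{k=0}^n\|f_k\|^2+t\sum_{k=0}^{n-1}\|af_{k+1}+bf_k\|^2\Big\},
$$
where the minimum is over $f_0,\dots,f_n\in H_E$ with $f_0=f$.
\end{lem}
\begin{proof}
By induction on $n$, it suffices to show that for $Q\geq1$ and $h\in H_F$
$$
\min_g\big(\langle Qg,g\rangle+t\|ag+h\|^2\big)=\big\langle(t^{-1}+aQ^{-1}a^*)^{-1}h,h\big\rangle .
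$$
Substitute $v=Q^{1/2}g$ and $v'=-t^{1/2}(ag+h)$. The left side becomes the least squared norm of a solution of $R(v,v')=-h$, where $R$ is the row $(aQ^{-1/2},\,t^{-1/2})$. Since $R$ is surjective, this least value is $\langle(RR^*)^{-1}h,h\rangle$.
\end{proof}

\begin{thm}\label{thm:pencil}
A pencil $(a,b)$ is hyperbolic if and only if $a+zb$ is invertible for all $z\in\T$. In this case $p$ and $q$ are unique, $q$ is the range projection of $ap$, and
\begin{equation}\label{eq:p}
p=\lim_{n\to\infty}\big(1+n^{-1/2}Q_{n,n}\big)^{-1}\qquad\text{in norm.}
\end{equation}
\end{thm}
\begin{proof}
Let the pencil be hyperbolic. Then $a+zb$ is triangular with diagonal entries $a_s(1+za_s^{-1}b_s)$ and $b_u(z+b_u^{-1}a_u)$, which are invertible for $z\in\T$.

Moreover, $pH_E$ is the set of initial terms of bounded sequences $(f_k)_{k\geq0}$ with $af_{k+1}+bf_k=0$. Indeed, for such a sequence $(1-p)f_0=(-b_u^{-1}a_u)^k(1-p)f_k\to0$. Conversely, for $f_0\in pH_E$ one takes $f_k=(-a_s^{-1}b_s)^kf_0$. Since $qH_F=apH_E$, both projections are unique.

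Assume now that $a+zb$ is invertible for all $z\in\T$.

1) We first split the Hilbert spaces. This step is the usual spectral decomposition of a pencil, cf.\ \cite[Chapter IV]{GGK}. Put $B=a+b$ and $Z=B^{-1}(a-b)$. Then
$$
a=\tfrac12B(1+Z),\qquad b=\tfrac12B(1-Z),\qquad a+zb=\tfrac12B\big((1+z)+(1-z)Z\big).
$$
As $z$ runs over $\T\setminus\{1\}$, the number $(1+z)/(z-1)$ runs over $i\R$. Hence $\sigma(Z)\cap i\R=\emptyset$. Let $\St$ and $\Un$ be the Riesz subspaces of $Z$ for the right and the left half-plane. Then $a$ and $b$ map $\St$ into $B\St$ and $\Un$ into $B\Un$. The maps $a:\St\to B\St$ and $b:\Un\to B\Un$ are invertible. The operators
$$
Y_s=a^{-1}b|_{\St}=(1+Z)^{-1}(1-Z)|_{\St},\qquad Y_u=b^{-1}a|_{\Un}=(1-Z)^{-1}(1+Z)|_{\Un}
$$
have spectral radius less than $1$. So $\|Y_s^k\|+\|Y_u^k\|\leq C\delta^k$ for some $\delta<1$. Here and below $C$ denotes constants that depend only on the pencil.

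2) Let $p$ be the orthogonal projection onto $\St$, and put $Q=Q_{n,n}$. We claim that
\begin{equation}\label{eq:two}
pQp\leq Cp,\qquad 1-p\leq Cn^{-1}Q .
\end{equation}
The first inequality follows from Lemma \ref{lem:cost} on taking $f\in\St$ and $f_k=(-Y_s)^kf$.

For the second, let $P$ be the projection onto $\Un$ along $\St$, and put $P'=BPB^{-1}$. Then $P'a=aP$ and $P'b=bP$. Given $f\in H_E$, let $f_0=f,f_1,\dots,f_n$ attain the minimum in Lemma \ref{lem:cost} with $t=n$. Put $h_k=af_{k+1}+bf_k$. Applying $P'$ gives
$$
Pf_k=-Y_uPf_{k+1}+(b|_{\Un})^{-1}P'h_k .
$$
Iterating and using the Cauchy--Schwarz inequality, we obtain
$$
\|Pf\|\leq C\delta^n\|f_n\|+C\sum_{k=0}^{n-1}\delta^k\|h_k\|\leq C\big(\delta^n+n^{-1/2}\big)\langle Qf,f\rangle^{1/2}.
$$
Since $\|(1-p)f\|=\operatorname{dist}(f,\St)\leq\|Pf\|$, the claim follows.

3) Put $R=(1+n^{-1/2}Q)^{-1}\in\LL(E)$. By functional calculus, $RQR\leq n^{1/2}$ and $(1-R)^2\leq n^{-1/2}Q$. Together with \eqref{eq:two} this yields
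$$
\|(1-p)R\|^2\leq Cn^{-1}\|RQR\|\leq Cn^{-1/2},\qquad \|(1-R)p\|^2\leq n^{-1/2}\|pQp\|\leq Cn^{-1/2}.
$$
As $R-p=(1-p)R-p(1-R)$, we get \eqref{eq:p}. In particular $p\in\LL(E)$.

The operator $ap\in\LL(E,F)$ has closed range $B\St$. By Lemma \ref{lem:modules}, the orthogonal projection $q$ onto $B\St$ lies in $\LL(F)$. Both $a$ and $b$ are triangular with respect to $p$ and $q$, and $a_s^{-1}b_s=Y_s$. The corners $a_u,b_u$ represent the maps $H_E/\St\to H_F/B\St$ induced by $a,b$. These quotients are naturally isomorphic to $\Un$ and $B\Un$. Hence $b_u$ is invertible and $b_u^{-1}a_u$ is similar to $Y_u$.
\end{proof}

A \emph{gauge action} is a family of automorphisms $\gamma_z$, $z\in\T$, of $C^*(A,\X)$ that fix $A$ pointwise and multiply the elements of $\X$ by $z$. Every Cuntz--Pimsner algebra has one.

\begin{thm}[Invertibility criterion]\label{thm:main}
Assume \eqref{eq:X} and that $C^*(A,\X)$ has a gauge action. This holds in particular under \textup{(A1)--(A3)} when $\varphi$ is topologically free. Then a functional operator is invertible if and only if its linearization is hyperbolic.
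\end{thm}
\begin{proof}
A functional operator $D$ is invertible if and only if the square matrices $D^*D$ and $DD^*$ over $C^*(A,\X)$ are invertible. As $D(z)=\gamma_z(D)$, this holds if and only if all $D(z)$ are invertible. Apply Proposition \ref{prop:linearization} and Theorem \ref{thm:pencil}. The second sentence of the statement is Theorem \ref{thm:gauge}.
\end{proof}

Applied to $D-\lambda$, the theorem describes the spectrum of every square functional operator. Applied to $D^*D$ or $DD^*$, it characterises left or right invertibility. When $D$ is invertible, its inverse is obtained from the triangular form by two Neumann series.

The triangular form cannot be replaced by a diagonal one.

\begin{ex}\label{ex:tree}
Let $V=\Z\sqcup\{v_1,v_2,\dots\}$. Define $\Phi:V\to V$ by $\Phi(n)=n+1$, $\Phi(v_1)=0$ and $\Phi(v_{j+1})=v_j$. On $H=\ell^2(V)$ let $(Wf)(v)=c(v)f(\Phi(v))$, where $c=2$ on $\Z$ and $c(v_j)=\frac12$. This is the tree of \cite[Example 6.2]{BK}, now with an invertible weight in $A=\ell^\infty(V)$.

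The subspace $\St=\ell^2(\{v_j\})$ is invariant. On it $W$ is half the unilateral shift, and on $H/\St$ it is twice the bilateral shift. Hence $\sigma(W)=\{|z|\leq\frac12\}\cup\{|z|=2\}$. The orthogonal projection onto $\St$ lies in $A$, as Theorem \ref{thm:pencil} requires. But $\St^\perp=\ell^2(\Z)$ is not invariant. So the Riesz projector onto $\St$ is not orthogonal, and therefore does not lie in $A=A'$.

This example contradicts Proposition 6.1, Lemma 6.3(i) and Theorem 7.1 in the arXiv version of \cite{BK}. None of these statements is used here.
\end{ex}

\section{Spectral radius and the dynamical criterion}\label{sec:radius}

In this section we assume (A1)--(A3). For $W\in M_m(A)$ put $W_n=W\alpha(W)\cdots\alpha^{n-1}(W)$. The top Lyapunov exponent and the \emph{pressure} of $W$ are
$$
\chi(W,\mu)=\inf_n\frac1n\int\ln\|W_n\|\,d\mu,\qquad P_L(W)=\max_{\mu\in\Inv(X,\varphi)}\big(2\chi(W,\mu)+\tau_L(\mu)\big).
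$$
The value $-\infty$ is allowed. The maximum exists by upper semicontinuity. A cocycle $W(x):E_{\varphi(x)}\to E_x$ on a vector bundle is treated by extending it by zero to a trivial bundle.

For Markov shifts a formula of the following kind is in \cite{LS}. The proof uses the standard subadditivity argument, cf.\ \cite{CFH}.

\begin{prop}\label{prop:radius}
We have $2\ln r(WT)=P_L(W)$.
\end{prop}
\begin{proof}
Put $f_n(x)=\|W_n(x)\|^2$. We have $\|(WT)^n\|^2=\|L^n(W_n^*W_n)\|$, and $W_n^*W_n\leq f_n\leq\operatorname{tr}W_n^*W_n$. Therefore
$$
\Lambda:=2\ln r(WT)=\lim_n\frac1n\ln\|L^n(f_n)\| .
$$
Let $\mu\in\Inv(X,\varphi)$ and $\varepsilon>0$. The operator $a\mapsto L^n((f_n+\varepsilon)a)$ has norm $\|L^n(f_n+\varepsilon)\|$. So Theorem \ref{thm:ABL}, applied to $L^n$, gives
$$
\ln\|L^n(f_n+\varepsilon)\|\geq\mu(\ln(f_n+\varepsilon))+n\tau_L(\mu)\geq n\big(2\chi(W,\mu)+\tau_L(\mu)\big).
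$$
Letting $\varepsilon\to0$ and then $n\to\infty$, we get $\Lambda\geq P_L(W)$.

For the converse put $g_{n,\varepsilon}=\ln\max(f_n,\varepsilon^n)$. These functions are continuous and satisfy $g_{n+k,\varepsilon}\leq g_{n,\varepsilon}+g_{k,\varepsilon}\circ\varphi^n$. Fix $k$. Cut an orbit of length $n$ into blocks of length $k$ in the $k$ possible ways, and average the resulting inequalities. This gives
$$
\ln f_n\leq\frac1k\sum_{j=0}^{n-1}g_{k,\varepsilon}\circ\varphi^j+C(k,\varepsilon).
$$
Hence, by Theorem \ref{thm:ABL},
$$
\Lambda\leq\ln r\big(Le^{g_{k,\varepsilon}/k}\big)=\max_\mu\big(k^{-1}\mu(g_{k,\varepsilon})+\tau_L(\mu)\big).
$$
Take $k=2^i$ and $\varepsilon=1/i$. As $i\to\infty$, the upper semicontinuous functions of $\mu$ on the right decrease to $2\chi(W,\mu)+\tau_L(\mu)$. By compactness their maxima converge to $P_L(W)$.
\end{proof}

Now let $L$ be of finite type, and let $(a,wT)$ be a pencil between vector bundles $E$ and $F$ as in Subsection \ref{subsec:finite}. For continuous subbundles $E^s\subseteq E$ and $F^s\subseteq F$, let $E^u$ and $F^u$ be their orthogonal complements. Let $a_s,w_s$ and $a_u,w_u$ be the compressions of $a,w$ to the respective bundles. Consider the following conditions.
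\begin{itemize}
\item[(H1)] For every $x$, the map $a(x)$ sends $E^s_x$ bijectively onto $F^s_x$, and $w(x)E^s_{\varphi(x)}\subseteq F^s_x$.
\item[(H2)] For every $y$, the following map is bijective:
$$
\Omega_y:E^u_y\to\bigoplus_{x\in\varphi^{-1}(y)}F^u_x,\qquad \Omega_yv=\big(\sqrt{\varrho(x)}\,w_u(x)v\big)_{x}.
$$
\item[(H3)] With $G(y)=\Omega_y^*\Omega_y$, the cocycles $W_s=a_s^{-1}w_s$ on $E^s$ and $W_u=a_u^*w_u\,\alpha(G^{-1})$ on $E^u$ satisfy $P_L(W_s)<0$ and $P_L(W_u)<0$.
\end{itemize}
For expanding $\varphi$, formula \eqref{eq:KS} turns (H3) into the requirement that
$$
2\chi(W,\mu)+h(\mu)+\int\ln\varrho\,d\mu<0
$$
for $W=W_s,W_u$ and all invariant measures $\mu$.

\begin{thm}[Finite type case]\label{thm:dynamical}
Let $L$ be of finite type and $\varphi$ topologically free. The operator $a+wT$ is invertible if and only if there are continuous subbundles $E^s\subseteq E$ and $F^s\subseteq F$ satisfying \textup{(H1)--(H3)}. These subbundles are unique.
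\end{thm}
\begin{proof}
By Theorem \ref{thm:gauge}, $a+wT$ is invertible if and only if all $a+zwT$, $z\in\T$, are invertible. By Theorem \ref{thm:pencil} it remains to translate Definition \ref{def:hyperbolic}. The projections $p,q$ correspond to subbundles $E^s,F^s$. For a matrix $c$ over $A$, the equality $cT=0$ forces $L(c^*c)=0$ and so $c=0$. Thus triangularity together with invertibility of $a_s$ is exactly (H1).

We show that $b_u=w_uT$ is invertible if and only if (H2) holds. We have $b_u^*b_u=L(w_u^*w_u)=G$. So $b_u$ is bounded below if and only if all $\Omega_y$ are injective. Assume this. Then $b_u$ is onto if and only if its range projection $b_uG^{-1}b_u^*$ fixes $\xi T$ for every continuous section $\xi$ of $F^u$. This is because, by (A3), the ranges of the operators $\xi T$ span a dense subspace of $(1-q)H_F$. Now
$$
b_uG^{-1}b_u^*\,\xi T=w_u\,\alpha\big(G^{-1}L(w_u^*\xi)\big)T .
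$$
So the condition says that, for every $y$, the range projection $\Omega_yG(y)^{-1}\Omega_y^*$ of $\Omega_y$ fixes the vector $(\sqrt{\varrho(x)}\,\xi(x))_{x\in\varphi^{-1}(y)}$. Sections take arbitrary values on a finite set, so this means that all $\Omega_y$ are onto.

Finally, $a_s^{-1}b_s=W_sT$ and $(b_u^{-1}a_u)^*=a_u^*b_uG^{-1}=W_uT$. By Proposition \ref{prop:radius}, the two conditions on spectral radii are (H3).
\end{proof}

\section{The spectrum}\label{sec:spectrum}

\subsection{Connected base}
\begin{cor}\label{cor:connected}
In Theorem \ref{thm:dynamical}, let $X$ be connected and let $\varphi$ be $d$-to-one with $d\geq2$. If $a+wT$ is invertible, then
$$
\rk E-\rk F=(d-1)\rk F^u .
$$
If $\rk E=\rk F$, then $a+wT$ is invertible if and only if $a$ is invertible and $P_L(a^{-1}w)<0$. In particular, for every $W\in M_m(A)$ the spectrum of $WT$ is the closed disc with centre $0$ and radius $\exp(P_L(W)/2)$.
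\end{cor}
\begin{proof}
Conditions (H1) and (H2) give $\rk E^s=\rk F^s$ and $\rk E^u=d\rk F^u$. If $\rk E=\rk F$, then $E^u$ and $F^u$ must vanish. For the last statement apply this to $\lambda-WT$, $\lambda\neq0$, and use that the spectrum is closed and non-empty.
\end{proof}

\begin{ex}\label{ex:doubling}
In Example \ref{ex:intro} we have $d=2$, $\varrho=\frac12$, $\rk E=2$ and $\rk F=1$. So necessarily $F^u=F$ and $E^u=E$. Condition (H2) is the linear independence of $w(x)$ and $w(x+\frac12)$. With $b=wT$ we get $(ab^{-1}g)(y)=\sum_{2x=y}\kappa(x)g(x)$, that is, $ab^{-1}=(2\overline\kappa T)^*$. Since $r(b^{-1}a)=r(ab^{-1})$, Proposition \ref{prop:radius} and \eqref{eq:KS} give the stated inequality. For $d=3$ the rank identity would read $1=2\rk F^u$, which is impossible.
\end{ex}

\subsection{Cuntz--Krieger algebras}
Let $\mathbb A$ be a finite square matrix of zeros and ones with no zero rows. The Cuntz--Krieger algebra $\OO_{\mathbb A}$ \cite{CK} is the universal $C^*$-algebra generated by partial isometries $S_i$ whose range projections $P_i$ satisfy $\sum_iP_i=1$ and $S_i^*S_i=\sum_j\mathbb A_{ij}P_j$. By a \emph{polynomial} we mean a finite sum $D=\sum c_{\nu\nu'}\otimes S_\nu S_{\nu'}^*$ with complex $m\times n$ matrices $c_{\nu\nu'}$. Every noncommutative polynomial in the $S_i$ and $S_i^*$ can be written in this way.

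\begin{thm}\label{thm:CK}
Fix $\mathbb A$, $m$, $n$ and a bound for the lengths of the words $\nu,\nu'$. The set of tuples $(c_{\nu\nu'})$ for which $D$ is invertible is semialgebraic and defined over $\Q$. Consequently:
\begin{enumerate}
\item the spectrum of a square polynomial $D$ is a semialgebraic subset of $\C$, and the number of its components is bounded in terms of the fixed data;
\item if $D=D^*$, then $\sigma(D)$ is a finite union of intervals and points;
\item if the coefficients of $D$ are algebraic numbers, then $\|D\|$ is algebraic and invertibility of $D$ is decidable.
\end{enumerate}
\end{thm}
\begin{proof}
Represent $\OO_{\mathbb A}$ faithfully and unitally. Put $A=\spane\{P_j\}$ and $\X=\spane\{S_iP_j\}$. Then \eqref{eq:X} holds, and there is a gauge action by universality. Each $c\in\LL(\X_k,\X_l)$ equals $\sum_{|\nu'|=k}(cS_{\nu'})S_{\nu'}^*$. Hence $\LL(\X_k,\X_l)$ is finite dimensional, with a basis formed by the non-zero elements $S_\nu P_jS_{\nu'}^*$, $|\nu|=l$, $|\nu'|=k$. In these bases products, adjoints and the inclusions of Lemma \ref{lem:modules}(1) have integer structure constants. The linearization $(a,b)$ of $D$ acts between fixed modules $E,F$ and depends affinely, over $\Z$, on the coefficients.

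For $x\in\LL(E,E\X)$ we have $r(x)<1$ if and only if
\begin{equation}\label{eq:Stein}
R^*R=x^*(1+R^*R)x\qquad\text{for some }R\in\LL(E).
\end{equation}
Indeed, if $r(x)<1$, take $R=(\sum_{k\geq1}x^{*k}x^k)^{1/2}$, which lies in $\LL(E)$ by Lemma \ref{lem:modules}(2). Conversely, \eqref{eq:Stein} shows that $Q=1+R^*R$ satisfies $x^*Qx=Q-1\leq(1-\|Q\|^{-1})Q$. Hence $\|Q^{1/2}xQ^{-1/2}\|<1$.

By Theorem \ref{thm:main} and Lemma \ref{lem:modules}(3), $D$ is therefore invertible if and only if there exist
$$
p\in\LL(E),\quad q\in\LL(F),\quad a'\in\LL(F,E),\quad b'\in\LL(F\X,E)
$$
with the following properties:
\begin{itemize}
\item $p$ and $q$ are orthogonal projections, and $(1-q)ap=(1-q)bp=0$;
\item $a'=pa'q$ is inverse to $a_s$, and $b'=(1-p)b'(1-q)$ is inverse to $b_u$;
\item \eqref{eq:Stein} is solvable for $x=a'bp$ and for $x=(b'a)^*$.
\end{itemize}
This is the solvability of a finite system of real polynomial equations with integer coefficients. The first assertion follows from the Tarski--Seidenberg theorem. Items (1)--(3) follow from the uniform finiteness of components in semialgebraic families, the description of semialgebraic subsets of $\R$, and effective quantifier elimination, see \cite{BCR}. For the norm use $\|D\|^2=\max\sigma(D^*D)$.
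\end{proof}

\begin{rem}
Lehner \cite{Lehner} gave finite-dimensional formulas for the norms of self-adjoint linear expressions in free creation operators with matrix coefficients. Theorem \ref{thm:CK} is in the same spirit and concerns the entire spectrum, also for non-normal elements. Over general invertible subshifts nothing similar holds: the Fibonacci Hamiltonian has locally constant coefficients and Cantor spectrum \cite{Suto}.
\end{rem}

\section{Functional differential operators}\label{sec:differential}

\subsection{The Fredholm property}
Let $M$ be a closed connected smooth manifold of positive dimension, and let $\varphi:M\to M$ be a smooth covering with $d$ sheets. Let $\pi:S^*M\to M$ be the cosphere bundle. The lift $\tphi(x,\xi)=(\varphi(x),(d\varphi_x^{\,t})^{-1}\xi)$ is a $d$-sheeted covering of $S^*M$. It preserves the orientation given by the contact structure.

For Hermitian bundles $E,F$ on $M$, let $L^2(E)$ be the space of square integrable $E$-valued half-densities. Let $\Psi(E,F)$ be the norm closure of the classical pseudodifferential operators of order $0$. The principal symbol identifies $\Psi(E,F)$ modulo compact operators with the continuous bundle maps $\pi^*E\to\pi^*F$.

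The direct image $\varphi_*E$ has fibres $\bigoplus_{x\in\varphi^{-1}(y)}E_x$, and there is a canonical unitary $U:L^2(\varphi_*E)\to L^2(E)$. Locally $\varphi$ consists of $d$ diffeomorphisms, and pseudodifferential operators have smooth kernels off the diagonal. Hence, if $P$ is pseudodifferential with symbol $\sigma$, then $U^*PU$ is pseudodifferential of the same order, with the block diagonal symbol $\tphi_*\sigma$. Here we identify $\tphi_*\pi^*E=\pi^*\varphi_*E$.

Let $H=L^2(M)$, let $\Psi\subseteq\B(H)$ be the algebra of scalar operators, and put $Tf=d^{-1/2}\varphi^*f$. Then $T=U\iota$, where $\iota$ is the isometric diagonal embedding of the trivial line bundle $\C$ in $\varphi_*\C$. It follows that for $P\in\Psi$ with symbol $\sigma$:
\begin{itemize}
\item $T^*PT\in\Psi$, with symbol $L(\sigma)(\eta)=d^{-1}\sum_{\tphi(\xi)=\eta}\sigma(\xi)$;
\item $TP-P'T$ is compact whenever $P'\in\Psi$ has symbol $\sigma\circ\tphi$.
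\end{itemize}
Choose smooth real functions $u_i$ with $\sum_iu_i^2=d$, each supported in a set on which $\varphi$ is injective. Then $S_i=u_iT$ satisfy $\sum_iS_iS_i^*=1$. So the algebra $\Psi$ and the space $\X=[\Psi T\Psi]$ satisfy \eqref{eq:X}. We consider functional operators $D$ for this pair. They include all matrices over the $*$-algebra generated by $\Psi$ and $T$.

\begin{ex}
Consider a system $f\mapsto\sum_kP_k(f\circ\varphi^k)$, where the $P_k$ are matrices of differential operators of order at most $\ell$, acting between the Sobolev spaces $H^s$ and $H^{s-\ell}$. Fix a Riemannian metric and put $\Lambda=(1+\Delta)^{1/2}$. The system is equivalent to $\sum_k\Lambda^{s-\ell}P_kj_kT^k\Lambda^{-s}$ on $L^2$, with smooth functions $j_k>0$. If $x$ is an entry of the $k$-th summand, then $S_\nu^*x\in\Psi$ for $|\nu|=k$. Hence $x=\sum_\nu S_\nu S_\nu^*x\in\X_k$, and the system is a functional operator.
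\end{ex}

The projections $e_k$ of Subsection \ref{subsec:finite} now have entries in $C^\infty(M)$. So the linearization of $D$ is an operator
$$
\mathbf a+\mathbf b:L^2(E)\to L^2(F),\qquad \mathbf a\in\Psi(E,F),\quad U^*\mathbf b\in\Psi(E,\varphi_*F),
$$
where $E,F$ are smooth bundles on $M$. Modulo compact operators it equals $a+wT$, with continuous bundle maps $a:\pi^*E\to\pi^*F$ and $w:\tphi^*\pi^*E\to\pi^*F$. The symbol of $U^*\mathbf b$ at $\eta$ is $v\mapsto(d^{-1/2}w(\xi)v)_{\xi\in\tphi^{-1}(\eta)}$. We call $(a,w)$ the \emph{symbol} of $D$.

\begin{thm}\label{thm:Fredholm}
Let $\varphi$ be topologically free. Then $D$ is Fredholm if and only if there are continuous subbundles $E^s\subseteq\pi^*E$ and $F^s\subseteq\pi^*F$ for which its symbol satisfies \textup{(H1)--(H3)} over $(S^*M,\tphi)$, with $\varrho=1/d$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:linearization}, $D$ is Fredholm if and only if $\mathbf a+\mathbf b$ is, and then the indices agree. Represent the Calkin algebra faithfully and unitally. By the relations above, the images of $\Psi$ and $T$ satisfy (A1)--(A3), with $A=C(S^*M)$ and $L$ of finite type. The map $\tphi$ is topologically free, because $\pi$ is open and sends periodic points to periodic points. Now apply Theorem \ref{thm:dynamical}.
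\end{proof}

\subsection{The index}
Let $\varphi$ be topologically free and $D$ Fredholm. Put $V=F^u$. By (H1) and (H2) we have an isomorphism of bundles over $S^*M$,
$$
\theta:\pi^*E\oplus V\to\pi^*F\oplus\tphi_*V,\qquad \theta(v_s+v_u,\,v)=(a_sv_s+v,\ \Omega v_u),
$$
where $v_s\in E^s$, $v_u\in E^u$ and $v\in V$.

For a smooth isomorphism $\sigma$ between bundles with connections $\nabla^0$ and $\nabla^1$, let $\cs(\sigma)$ be the Chern--Simons form of the segment from $\nabla^0$ to $\sigma^{-1}\nabla^1\sigma$. Thus $d\cs(\sigma)=\ch\nabla^1-\ch\nabla^0$. Modulo exact forms, $\cs$ is additive under compositions and direct sums. Let $\Td$ be a closed form on $M$ that represents the Todd class of $TM\otimes\C$. The Atiyah--Singer theorem \cite{AS} states that an elliptic operator with symbol $\sigma:\pi^*G_0\to\pi^*G_1$ has index
\begin{equation}\label{eq:AS}
\int_{S^*M}\cs(\sigma)\wedge\pi^*\Td .
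\end{equation}
Here the connections are pulled back from $M$, and $S^*M$ carries the contact orientation up to a sign that depends only on $\dim M$. We fix this orientation.

Since $\varphi^*TM\cong TM$, there is an odd form $\beta$ with $\varphi^*\Td-\Td=d\beta$. Choose connections on $E$ and $F$ over $M$. Choose a smooth structure and a connection $\nabla^V$ on $V$, and give $\tphi_*V$ the induced ones. When we write $\cs(\theta)$, we replace $\theta$ by a smooth isomorphism homotopic to it.

\begin{thm}[Index formula]\label{thm:index}
Let $\varphi$ be topologically free, and suppose that $1$ is not an eigenvalue of $\varphi^*$ on $H^{\mathrm{odd}}(M;\R)$. Then for every Fredholm functional operator $D$
\begin{equation}\label{eq:index}
\ind D=\int_{S^*M}\Big(\cs(\theta)\wedge\pi^*\Td-\ch(\nabla^V)\wedge\pi^*\beta\Big).
\end{equation}
If $d\varphi$ expands some Riemannian metric, then both assumptions hold and
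$$
\ind D=\int_{S^*M}\cs(\theta).
$$
\end{thm}
\begin{proof}
1) \emph{Removing the shift.} Lift the projections onto $E^s$ and $F^s$ to orthogonal projections $\mathbf p\in\Psi(E,E)$ and $\mathbf q\in\Psi(F,F)$. This can be done by applying functional calculus to self-adjoint lifts. Put
$$
\mathbf B_0=\mathbf q\mathbf a\mathbf p+(1-\mathbf q)\mathbf b(1-\mathbf p).
$$
Modulo compact operators, $(1-t)\mathbf B_0+t(\mathbf a+\mathbf b)$ is triangular with diagonal entries $a_s+tb_s$ and $ta_u+b_u$, where $b=wT$. These are invertible for $0\leq t\leq1$. Hence $\ind D=\ind\mathbf B_0$.

Let $\HH=(1-\mathbf q)L^2(F)$. The spaces $\HH$ and $U^*\HH$ are the ranges of pseudodifferential projections whose symbols project onto $V$ and $\tphi_*V$. Define
$$
\Theta:L^2(E)\oplus\HH\to L^2(F)\oplus U^*\HH,\qquad \Theta(f,h)=\big(\mathbf q\mathbf a\mathbf pf+h,\ U^*(1-\mathbf q)\mathbf b(1-\mathbf p)f\big).
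$$
Up to unitaries, $\Theta$ is the direct sum of the two diagonal blocks of $\mathbf B_0$ and the identity of $\HH$. So $\ind D=\ind\Theta$. The operator $\Theta$ is pseudodifferential, with symbol $\theta$.

2) \emph{A multiple of $V$ comes from $M$.} Let $\tphi_!$ denote summation of forms over the sheets of $\tphi$. It takes the Chern and Chern--Simons forms of bundles and isomorphisms to those of their direct images. For forms $\nu$ on $S^*M$ and $\omega$ on $M$ we have
\begin{equation}\label{eq:push}
\int_{S^*M}\tphi_!\nu\wedge\pi^*\omega=\int_{S^*M}\nu\wedge\pi^*\varphi^*\omega,\qquad \int_{S^*M}\pi^*\omega=0 .
\end{equation}
The second identity follows from Stokes' theorem on the ball bundle $B^*M$.

The isomorphism $\theta$ shows that the class $\ch V-\tphi_!\ch V$ is pulled back from $M$. By \eqref{eq:push}, $\int\ch V\wedge\pi^*(\omega-\varphi^*\omega)=0$ for all $\omega\in H^{\mathrm{odd}}(M;\R)$. As $1-\varphi^*$ is onto, $\int\ch V\wedge\pi^*\omega=0$ for all such $\omega$. By Poincar\'e--Lefschetz duality, the coboundary of $\ch V$ in $H^{\mathrm{odd}}(B^*M,S^*M)$ vanishes. So $\ch V$ is pulled back from $M$.

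The Chern character is a rational isomorphism. Therefore there are $k\geq1$, smooth bundles $W_\pm$ on $M$ and a smooth isomorphism
$$
g:V^k\oplus\pi^*W_-\to\pi^*W_+ .
$$

3) \emph{Reduction to a classical operator.} The device of passing to a multiple is modelled on \cite{SS1}. Let $\Gamma:\HH^k\oplus L^2(W_-)\to L^2(W_+)$ be pseudodifferential with symbol $g$. It is Fredholm, and an operator $\Gamma'$ with symbol $g^{-1}$ is a parametrix. The operator $U^*\Gamma U$ has symbol $\tphi_*g$ and the same index as $\Gamma$. Extending each map by the identity on the remaining summands, form the composition
\begin{align*}
L^2(E^k\oplus W_+\oplus\varphi_*W_-)&\xrightarrow{\ \Gamma'\ }L^2(E^k)\oplus\HH^k\oplus L^2(W_-\oplus\varphi_*W_-)\\
&\xrightarrow{\ \Theta^{\oplus k}\ }L^2(F^k)\oplus(U^*\HH)^k\oplus L^2(W_-\oplus\varphi_*W_-)\\
&\xrightarrow{\ U^*\Gamma U\ }L^2(F^k\oplus W_-\oplus\varphi_*W_+).
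\end{align*}
This is an elliptic operator between bundles on $M$. Its index is $-\ind\Gamma+k\ind\Theta+\ind\Gamma=k\ind D$. Its symbol is the composition of $g^{-1}$, $\theta^{\oplus k}$ and $\tphi_*g$.

Choose connections on $W_\pm$, and use their direct images on $\varphi_*W_\pm$. By \eqref{eq:AS} and \eqref{eq:push},
\begin{align*}
k\ind D&=\int\big(k\cs(\theta)-\cs(g)+\tphi_!\cs(g)\big)\wedge\pi^*\Td\\
&=k\int\cs(\theta)\wedge\pi^*\Td+\int\cs(g)\wedge d\pi^*\beta .
\end{align*}
The form $\cs(g)$ is odd, and $d\cs(g)=\pi^*(\ch W_+-\ch W_-)-k\ch(\nabla^V)$. By Stokes' theorem and \eqref{eq:push}, the last integral equals $\int d\cs(g)\wedge\pi^*\beta=-k\int\ch(\nabla^V)\wedge\pi^*\beta$. This proves \eqref{eq:index}.

4) \emph{Expanding maps.} Suppose that $\|d\varphi(v)\|\geq\lambda\|v\|$ with $\lambda>1$. The fixed points of each iterate are isolated. So there are only countably many periodic points, and $\varphi$ is topologically free.

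Let $\omega$ be a closed form of degree $j\geq1$ whose class is fixed by $\varphi^*$. Since $\varphi_!\varphi^*=d$, the form $\omega$ is cohomologous to $d^{-n}\varphi_!^n\omega$ for every $n$. The latter has supremum norm $O(\lambda^{-nj})$. Hence all periods of $\omega$ vanish. Thus $\varphi^*$ fixes no non-zero class of positive degree. This verifies the cohomological assumption. It also shows that the Todd class, being fixed by $\varphi^*$, equals $1$. So we may take $\Td=1$ and $\beta=0$.
\end{proof}

\begin{rem}
Step 1) does not use the cohomological assumption. So for every topologically free covering, $\ind D$ is the index of the shift-free operator $\Theta$. If $\varphi^*$ fixes an odd class, it may happen that no multiple of $V$ comes from $M$, and then the argument above does not evaluate $\ind\Theta$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{ABL} A.~B.~Antonevich, V.~I.~Bakhtin, A.~V.~Lebedev, \emph{On $t$-entropy and variational principle for the spectral radii of transfer and weighted shift operators}, Ergodic Theory Dynam. Systems 31 (2011), 995--1042.
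\bibitem{ABeL} A.~Antonevich, M.~Belousov, A.~Lebedev, \emph{Functional differential equations II. $C^*$-applications}, Longman, 1998.
\bibitem{AL} A.~Antonevich, A.~Lebedev, \emph{Functional differential equations I. $C^*$-theory}, Longman, 1994.
\bibitem{AB} M.~F.~Atiyah, R.~Bott, \emph{On the periodicity theorem for complex vector bundles}, Acta Math. 112 (1964), 229--247.
\bibitem{AS} M.~F.~Atiyah, I.~M.~Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.
\bibitem{BL} V.~I.~Bakhtin, A.~V.~Lebedev, \emph{A new definition of $t$-entropy for transfer operators}, Entropy 19 (2017), 573.
\bibitem{BK} K.~Bardadyn, B.~K.~Kwa\'sniewski, \emph{Spectrum of weighted isometries: $C^*$-algebras, transfer operators and topological pressure}, arXiv:1911.04811.
\bibitem{BG} A.~Ben-Artzi, I.~Gohberg, \emph{Band matrices and dichotomy}, Oper. Theory Adv. Appl. 50 (1991), 137--170.
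\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem{CFH} Y.-L.~Cao, D.-J.~Feng, W.~Huang, \emph{The thermodynamic formalism for sub-additive potentials}, Discrete Contin. Dyn. Syst. 20 (2008), 639--657.
\bibitem{CKO} T.~M.~Carlsen, B.~K.~Kwa\'sniewski, E.~Ortega, \emph{Topological freeness for $C^*$-correspondences}, J. Math. Anal. Appl. 473 (2019), 749--785.
\bibitem{CK} J.~Cuntz, W.~Krieger, \emph{A class of $C^*$-algebras and topological Markov chains}, Invent. Math. 56 (1980), 251--268.
\bibitem{EV} R.~Exel, A.~Vershik, \emph{$C^*$-algebras of irreversible dynamical systems}, Canad. J. Math. 58 (2006), 39--63.
\bibitem{GGK} I.~Gohberg, S.~Goldberg, M.~A.~Kaashoek, \emph{Classes of linear operators I}, Birkh\"auser, 1990.
\bibitem{Hirshberg} I.~Hirshberg, \emph{Essential representations of $C^*$-correspondences}, Internat. J. Math. 16 (2005), 765--775.
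\bibitem{LR} P.~Lancaster, L.~Rodman, \emph{Algebraic Riccati equations}, Oxford University Press, 1995.
\bibitem{LS} Yu.~D.~Latushkin, A.~M.~Stepin, \emph{Weighted translation operators and linear extensions of dynamical systems}, Russian Math. Surveys 46 (1991), no.~2, 95--165.
\bibitem{Lehner} F.~Lehner, \emph{Computing norms of free operators with matrix coefficients}, Amer. J. Math. 121 (1999), 453--486.
\bibitem{Mather} J.~N.~Mather, \emph{Characterization of Anosov diffeomorphisms}, Indag. Math. 30 (1968), 479--483.
\bibitem{Perrot} D.~Perrot, \emph{Local index theory for operators associated with Lie groupoid actions}, J. Topol. Anal. 14 (2022).
\bibitem{Pimsner} M.~V.~Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, Fields Inst. Commun. 12 (1997), 189--212.
\bibitem{SS1} A.~Yu.~Savin, B.~Yu.~Sternin, \emph{Elliptic operators in even subspaces}, Sb. Math. 190 (1999), 1195--1228.
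\bibitem{SS2} A.~Yu.~Savin, B.~Yu.~Sternin, \emph{Index of elliptic operators for diffeomorphisms of manifolds}, J. Noncommut. Geom. 8 (2014), 695--734.
\bibitem{Suto} A.~S\"ut\H{o}, \emph{Singular continuous spectrum on a Cantor set of zero Lebesgue measure for the Fibonacci Hamiltonian}, J. Statist. Phys. 56 (1989), 525--531.
\end{thebibliography}
\end{document}
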